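\documentclass[journal]{IEEEtran}
\usepackage{times,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exa}{Example}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cset}{Cset}

\begin{document}

\title{Boolean Functions, Diagonal Matrices and Quantum Error Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Aggarwal and
Calderbank that a Boolean function of weight $M$ with a suitable complementary
set determines a $((k,M,d))$ quantum error correcting code. The proof writes the
projection onto the code and all of its Pauli conjugates as diagonal matrices.
Multiplying two of these matrices gives the distance, and averaging their traces
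gives the dimension. Neither an expansion of the projection nor the dimension
formula for stabilizer codes is needed.
\end{abstract}

\section{Introduction}

An additive, or stabilizer, {\it quantum error correcting code} (QECC) is a joint
eigenspace of commuting Pauli operators \cite{CRSS}, \cite{Gott}. Rains
{\it et al.} \cite{RHSS} found a $((5,6,2))$ code that is larger than any
additive code of the same length and distance, and Grassl and Beth \cite{GB}
placed it in a general construction by sums of codes. Aggarwal and Calderbank
\cite[Theorem 2]{AC} obtained both additive and non-additive codes by
substituting commuting projections into a Boolean function. Their proof develops
a logic of projections, expands the function into minterms, and takes from
\cite{AsC} the fact that each minterm gives a projection of rank one.

Other routes to this theorem are known, and several lead to more general results.
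Arvind {\it et al.} \cite{AKP} had already analyzed such projections by a Fourier
expansion over an abelian subgroup of the error group. Cross {\it et al.}
\cite{CSSZ} introduced codeword stabilized codes, which are spanned by Pauli
translates of a stabilizer state, and Chuang {\it et al.} \cite{CCSSZ} showed
that the codes of \cite{AC} have this form. The shortest route that we know is
through the union stabilizer codes of Grassl and R\"otteler \cite{GR} (see also
\cite{BCH}). When written out in full for the present theorem, it has three parts.
\begin{enumerate}
\item[(a)] The projection is expanded into minterms, which identifies the code
with an orthogonal sum of joint eigenspaces.
\item[(b)] Every joint eigenspace is shown to have dimension one. This is the
dimension formula for stabilizer codes. It is proved by writing a projection as
a sum over the stabilizer group and computing traces of Pauli operators
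\cite{BCH}, or by showing that the minterm projections are conjugate, are
orthogonal, and sum to the identity \cite[Proposition 10.5]{NC}.
\item[(c)] An error is shown to shift the eigenvalues by its syndrome.
\end{enumerate}

We will keep (c), replace (a) by an observation about a single vector, and do
without (b). The point is that we never need to know which patterns of
eigenvalues occur, or how often. Whatever its pattern, a common eigenvector is
carried into the code by a random error with probability $M/2^k$, and a basis has
$2^k$ vectors. The dimension therefore follows in one line from the identity that
gives the distance. The earlier route is already elementary, and the saving lies
in these two steps.

The ingredients have clear precedents. The syndrome shift is standard, and its
interpretation as a translation of the Boolean function is the main idea of
\cite{AC}. Counting dimensions by Pauli conjugation is the idea of
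\cite[Proposition 10.5]{NC}, which is the closest earlier argument. Averaging over
the translates of a set is the device behind the Bassalygo--Elias bound
\cite{Bas}. What we add is to apply this average directly to the projection onto
the whole code.

Sections II--IV fix the definitions and verify the two facts that we use. The
theorem is stated and proved in Section V.

\section{Boolean Functions and Projection Operators}

A {\it Boolean function} of $k$ variables is a map $f:\F^k\to\{0,1\}$, and its
{\it weight} is the number of vectors $v=(v_k,\ldots,v_1)$ with $f(v)=1$. We write
$\oplus$ for addition modulo two.

\begin{defi}[\cite{AC}]
The {\it complementary set} of $f$ is
\[
\Cset_f=\{c\in\F^k : f(v)f(v\oplus c)=0 \text{ for all } v\}.
\]
\end{defi}

All projections are orthogonal projections on $\mathbb{C}^{2^k}$.

\begin{defi}[\cite{AC}, \cite{AsC}]\label{def:proj}
Let $P_1,\ldots,P_k$ be projections. In a formula for $f$, read $v_j$ as the image
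of $P_j$, and read {\it and}, {\it or}, {\it not} as the intersection, sum and
orthogonal complement of subspaces. (As usual, $p\oplus q$ abbreviates
$p\bar q$ {\it or} $\bar p q$.) The projection onto the resulting subspace is
denoted $P_f=f(P_1,\ldots,P_k)$.
\end{defi}

We say that a vector $\psi$ has {\it label} $v\in\F^k$ if $P_j\psi=v_j\psi$ for
every $j$, where $v_j$ is read as the integer $0$ or $1$.

\begin{lem}\label{lem:label}
If $\psi$ has label $v$, then $P_f\psi=f(v)\psi$, whichever formula is used for
$f$.
\end{lem}
\begin{IEEEproof}
Call a subspace true if it contains $\psi$, and false if it is orthogonal to
$\psi$. The image of $P_j$ has truth value $v_j$. Taking the orthogonal complement
exchanges true and false. An intersection $K\cap L$ is true if both terms are true,
and false if either is false. A sum $K+L$ is true if either term is true, and false
if both are false. By induction on the formula, the image of $P_f$ has truth value
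$f(v)$.
\end{IEEEproof}

\section{Projection Operators from the Heisenberg-Weyl Group}

Let
\[
X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix},
\]
and for $a,b\in\F^k$ put
\[
E_{(a,b)}=\bigotimes_{l=1}^k i^{a_lb_l}Z^{b_l}X^{a_l}.
\]
These {\it Pauli operators} are Hermitian and square to $I$. Their multiples by
$\pm1,\pm i$ form the {\it Heisenberg-Weyl group}.

\begin{defi}
The {\it symplectic weight} of $(a,b)$, and of $E_{(a,b)}$, counts the positions
$l$ with $(a_l,b_l)\ne(0,0)$. The {\it symplectic product} is
$(a,b)\odot(a',b')=a\cdot b'\oplus a'\cdot b$.
\end{defi}

Applying $XZ=-ZX$ in each tensor factor gives
$E_yE_{y'}=(-1)^{y\odot y'}E_{y'}E_y$. In particular, the projections
$\frac12(I+E_y)$ and $\frac12(I+E_{y'})$ commute when $y\odot y'=0$.

It is convenient to index errors with the two halves exchanged. For $w=(a,b)$ let
$D_w=E_{(b,a)}$, which has the same symplectic weight as $w$. Since
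$y\odot(b,a)=y\cdot w$, the projection $P=\frac12(I+E_y)$ satisfies
\begin{equation}\label{eq:flip}
PD_w=\begin{cases}
D_wP & \text{if } y\cdot w=0,\\
D_w(I-P) & \text{if } y\cdot w=1.
\end{cases}
\end{equation}

\section{Parameters of a Quantum Code}

\begin{defi}
A $((k,M,d))$-QECC is an $M$-dimensional subspace of $\mathbb{C}^{2^k}$ whose
projection $P$ has the following property: $PEP$ is a scalar multiple of $P$ for
every Pauli operator $E\ne I$ of symplectic weight at most $d-1$. The code is
{\it non-degenerate} if $PEP=0$ for all these $E$.
\end{defi}

As in \cite{AC}, the parameter $d$ is a lower bound on the minimum distance.

\section{Quantum Error Correcting Codes from Boolean Functions}

\begin{thm}[{\cite[Theorem 2]{AC}}]\label{thm:main}
Let $f$ be a Boolean function of $k$ variables with weight $M\ge1$, and let $A$ be a
binary $k\times2k$ matrix with rows $y_k,\ldots,y_1$, from top to bottom. Suppose
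that
\begin{enumerate}
\item the rows have pairwise symplectic product zero,
\item the rows are linearly independent,
\item $Aw\in\Cset_f$ for every nonzero $w\in\F^{2k}$ of symplectic weight at most
$d-1$.
\end{enumerate}
Put $P_j=\frac12(I+E_{y_j})$. Then $P_f=f(P_1,\ldots,P_k)$ is the projection onto a
non-degenerate $((k,M,d))$-QECC.
\end{thm}

\begin{IEEEproof}
By 1) the projections $P_j$ commute, so they have a basis of common eigenvectors
$\psi_1,\ldots,\psi_{2^k}$. Let $u_t\in\F^k$ be the label of $\psi_t$. For any
$w\in\F^{2k}$, the vector $D_w\psi_t$ has label $u_t\oplus Aw$ by (\ref{eq:flip}),
so Lemma \ref{lem:label} gives $P_fD_w\psi_t=f(u_t\oplus Aw)D_w\psi_t$. As
$D_w^2=I$, in this basis we have
\begin{equation}\label{eq:diag}
D_wP_fD_w=\diag\bigl(f(u_t\oplus Aw)\bigr)_{t=1}^{2^k}.
\end{equation}
The case $w=0$ is $P_f$ itself.

{\it Distance.} If $w\ne0$ has symplectic weight at most $d-1$, then by 3)
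\[
P_f\,(D_wP_fD_w)=\diag\bigl(f(u_t)f(u_t\oplus Aw)\bigr)_{t=1}^{2^k}=0,
\]
and hence $P_fD_wP_f=0$.

{\it Dimension.} All the matrices (\ref{eq:diag}) have trace $\Tr P_f$. Choose
$w\in\F^{2k}$ uniformly at random. By 2) the linear map $A$ is onto, so each
$u_t\oplus Aw$ is uniform on $\F^k$. The dimension of the code is therefore
\begin{equation}\label{eq:avg}
\Tr P_f=\sum_{t=1}^{2^k}\mathbb{E}_w\,f(u_t\oplus Aw)=2^k\cdot\frac{M}{2^k}=M,
\end{equation}
as required.
\end{IEEEproof}

\begin{remark}
The statement in \cite{AC} does not explicitly exclude $w=0$ from 3). The exclusion
is intended, since $0\notin\Cset_f$ when $M\ge1$.
\end{remark}

\begin{remark}
We did not assume that the labels $u_t$ are distinct. This fact, which is part (b)
of the earlier route, is now a consequence. Equation (\ref{eq:avg}) does not use 3),
and for functions of weight one it says that every label occurs exactly once.
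\end{remark}

\begin{remark}
The same argument produces a code when 2) is dropped, although (b) is then false.
Each translate $f_c(v)=f(v\oplus c)$ has the same complementary set as $f$, so the
distance step applies to $P_{f_c}$. The trace
$\Tr P_{f_c}=\sum_t f(u_t\oplus c)$ has mean $M$ over $c\in\F^k$, so some $P_{f_c}$
has rank at least $M$. Any $M$-dimensional subspace of its image is a
non-degenerate $((k,M,d))$-QECC.
\end{remark}

\begin{exa}
We check the hypotheses for the $((5,6,2))$ code of \cite{RHSS}, using the data of
\cite{CSSZ}. Let $A=(I\,|\,C)$, where $C$ is the adjacency matrix of the $5$-cycle.
Condition 1) holds because $C$ is symmetric, and 2) holds because of the identity
block. Let $f$ be supported on $00000$ and the five cyclic shifts of $11010$. A sum
of two distinct vectors of the support is a cyclic shift of $11010$, $11110$ or
$11000$. If $w$ has symplectic weight one, then $Aw$ is a cyclic shift of $10000$,
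$10100$ or $11100$. These vectors are nonzero and are not among the sums, so 3)
holds with $d=2$.
\end{exa}

\section{Conclusion}

We have derived the theorem of Aggarwal and Calderbank, for the same projection and
under the same hypotheses, from the single identity (\ref{eq:diag}). A product of
two instances gives the distance, and the average trace of all instances gives the
dimension. Beyond the definitions, the proof uses only the relation $XZ=-ZX$, the
simultaneous diagonalization of commuting projections, and elementary properties of
rank and trace.

\end{document}
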